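\documentclass[a4paper,11pt]{article}

\title{Roots of unity, Galois conjugates and complete sets of mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
We call a complete set of mutually unbiased bases (MUBs) in $\C^n$ cyclotomic if its vectors can be
scaled so that all inner products between different bases are roots of unity divided by $\sqrt{n}$.
The known complete sets have this property.
We prove that in every prime dimension the classical set is the only cyclotomic complete set, up to equivalence.
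We also prove that cyclotomic complete sets do not exist in a set of dimensions of lower density greater than $0.22$.
This set contains $2p$ and $2pq$ for all primes $5\le p<q$, and $pq$ whenever $q>p+2$.
No symmetry is assumed, and the orders of the roots of unity are arbitrary.
Both results are obtained from Schur products of Galois conjugates of the Gram matrix.
\end{abstract}


\section{Introduction}

Orthonormal bases $B_0,B_1,\dots,B_r$ of $\C^n$ are mutually unbiased if $|(u,v)|^2=1/n$
whenever $u$ and $v$ belong to different bases. One always has $r\le n$, and a set with $r=n$ is called complete.
Ivanovi\'c \cite{Iva} constructed complete sets in prime dimensions, and Wootters and Fields \cite{Woo}
in all prime power dimensions. Many further examples come from symplectic spreads and from planar and
pseudo-planar functions \cite{Abd,Cal,Kan,Roy}. Boykin et al.\ \cite{Boy} identified complete sets of MUBs with
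those orthogonal decompositions of the Lie algebra $sl_n(\C)$ whose summands are closed under the adjoint operation.
Orthogonal decompositions are the subject of the book \cite{Kos}.

Two basic questions remain unanswered. Must $n$ be a prime power if a complete set exists?
Is the complete set unique if $n$ is a prime? We refer to \cite{McN} for a survey.
Uniqueness is known for $n\le 5$ \cite{Bri}. The case $n=6$ was recently excluded by computer-assisted
proofs \cite{Car,OAI}. The case $n=10$ is open, although it is now known that a complete set in $\C^{10}$
contains neither the Fourier pair nor three product bases \cite{Yang}.

The answers we know of for infinitely many dimensions assume a large group of symmetries.
The dimension is a prime power if the bases come from a nice error basis \cite{Asch},
or from a relative difference set in an abelian group of order $n^2$ \cite{Blo,God}.
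Planar functions over prime fields are quadratic \cite{Glu,Hir,Ron}, so they give only the classical set.
Without symmetry, Matolcsi, Ruzsa and Weiner \cite{Mat} obtained restrictions on the
Hadamard matrices that can occur in a complete set. For instance, at most one of them is real.

In this paper we replace symmetry by an arithmetic condition. We call a complete set cyclotomic if,
for a suitable scaling of the vectors, the transition matrix between any two of its bases has entries which are
roots of unity divided by $\sqrt n$. All complete sets listed in \cite{Abd,Kan,Kan2} are cyclotomic.
We show that in prime dimensions every cyclotomic complete set is equivalent to the classical one (Theorem \ref{prime}).
We show further that if a cyclotomic complete set exists in a squarefree dimension $n$ prime to $3$, then
$$(p+1)\,\varphi(2n/p)\le n+1$$
for every odd prime $p$ dividing $n$, where $\varphi$ is the Euler function (Theorem \ref{main}).
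This is an equality for $n=p$. It fails for $n=10,14,22,26,34,\dots$, and in fact for a positive
proportion of all integers. Thus, for cyclotomic sets, it plays the role that the Bruck--Ryser theorem plays for
projective planes. We do not settle the two questions in general, since we do not know whether every complete set is cyclotomic.

The proofs rest on one observation. The Galois conjugates of the Gram matrix are positive semidefinite,
and hence so are their Schur products. Since $\sqrt n$ changes sign under half of the Galois group, the
same matrix $M$ of roots of unity often occurs in two such products with opposite signs. This forces $M^2=n^2I$.
The argument then branches as follows:
$$
\begin{array}{ccc}
\fbox{Galois conjugates} & \longrightarrow & \fbox{Involutions $M/n$}\\[1ex]
 & \swarrow & \downarrow\\[1ex]
\fbox{Common eigenspaces} & & \fbox{Nets and ovals}\\[1ex]
\downarrow & & \downarrow\\[1ex]
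\fbox{Nonexistence} & & \fbox{Uniqueness}
\end{array}
$$
The use of cyclotomic fields follows the tradition of Turyn \cite{Tur} in the theory of difference sets.
The last step of the uniqueness proof uses Segre's theorem on ovals, which is also a known route to the theorem on
planar functions over prime fields.


\section{Cyclotomic sets of MUBs}

Let ${\mathcal B}=\{B_0,B_1,\dots,B_n\}$ be a complete set of MUBs in $\C^n$, $n\ge 2$.
Our inner product is linear in the second variable. Two complete sets are equivalent if a unitary
transformation maps one to the other, up to the order of the bases and the order and phases of the vectors. We put
$$X=B_0\cup B_1\cup\dots\cup B_n,\qquad Y=X\setminus B_0 .$$
For vectors $u$, $v$, $w$ from three different bases we write
$$b_{uv}=\sqrt n\,(u,v),\qquad \beta(u,v,w)=b_{uv}\,b_{vw}\,b_{wu}.$$
These numbers have absolute value $1$, and $b_{vu}=b_{uv}^{-1}$.
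The number $\beta(u,v,w)$ does not depend on the phases of the vectors.
We call ${\mathcal B}$ {\em cyclotomic} if all the numbers $\beta(u,v,w)$ are roots of unity.
The next lemma shows that this agrees with the description in the introduction.

\begin{lemma}
\label{normal}
Let ${\mathcal B}$ be cyclotomic, and fix $o\in B_0$ and $v_0\in B_1$. The phases of the vectors can be chosen so that
all $b_{uv}$ are roots of unity, $b_{ov}=1$ for all $v\in Y$, and $b_{sv_0}=1$ for all $s\in B_0$.
\end{lemma}

{\em Proof}.
Scale the vectors of $Y$ so that $b_{ov}=1$, and then the vectors of $B_0\setminus\{o\}$ so that $b_{sv_0}=1$.
For $v,w\in Y$ in different bases, $b_{vw}=\beta(o,v,w)$ is a root of unity.
For $s\in B_0$ and $w\in Y\setminus B_1$, the equation $\beta(s,v_0,w)=b_{v_0w}b_{ws}$ shows that $b_{ws}$ is a root of unity.
Finally, for $v\in B_1$ we choose $w\in B_2$ and use $\beta(s,v,w)=b_{sv}b_{vw}b_{ws}$. $\Box$

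\medskip

The following criterion is Turyn's self-conjugacy argument \cite{Tur}. We write $\zeta_h=e^{2\pi i/h}$.

\begin{proposition}
\label{examples}
Suppose that the coordinates of the vectors of $Y$ in the basis $B_0$ are $h$th roots of unity divided by $\sqrt n$.
If every prime ideal of $\Z[\zeta_h]$ containing $n$ is invariant under complex conjugation, then ${\mathcal B}$ is cyclotomic.
In particular, this is so if $n$ and $h$ are powers of the same prime.
\end{proposition}

{\em Proof}.
Let $u,v\in Y$ be in different bases. Then $\alpha=n(u,v)$ lies in $\Z[\zeta_h]$ and $\alpha\overline{\alpha}=n$.
By hypothesis $\alpha$ and $\overline\alpha$ generate the same ideal, so $b_{uv}^2=\alpha/\overline\alpha$ is an algebraic integer.
All its conjugates have absolute value $1$. By Kronecker's theorem it is a root of unity.
If $h$ is a power of $p$, then only one prime ideal of $\Z[\zeta_h]$ contains $p$. $\Box$

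\medskip

The complete sets obtained from symplectic spreads, planar functions, pseudo-planar functions and bent functions
in dimension $p^r$ are written with $p$th roots of unity for odd $p$, and with fourth roots of unity for $p=2$
\cite{Abd,Kan,Kan2}. So all of them are cyclotomic.


\section{Galois conjugates and Schur products}
\label{galois}

From now on $n>1$ is squarefree, and ${\mathcal B}$ is a cyclotomic complete set, scaled as in Lemma \ref{normal}.
We fix a multiple $h$ of $8n$ such that $b_{uv}^h=1$ for all $u$, $v$. Then $\sqrt n\in\Q(\zeta_h)$.
For a unit $a$ of $\Z_h=\Z/h\Z$, let $\sigma_a$ be the automorphism $\zeta_h\mapsto\zeta_h^a$, and define $\eta(a)=\pm1$ by
$$\sigma_a(\sqrt n)=\eta(a)\sqrt n .$$
Thus $\eta$ is the quadratic character of the real field $\Q(\sqrt n)$. Recall that $\eta(-1)=1$ and
\begin{equation}
\label{eta}
\eta(a)=\eta_2(a)\prod_{p\mid n,\ p\ {\rm odd}}\chi_p(a).
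\end{equation}
Here $\chi_p$ is the Legendre symbol, and $\eta_2$ is a character modulo $8$ with $\eta_2(5)=-1$ if and only if $n$ is even.

For $r\in\Z_h$ let $M_r$ be the matrix, indexed by $X\times X$, whose $(u,v)$ entry is $b_{uv}^{\,r}$ if $u$ and $v$
are in different bases, and $0$ otherwise. It is Hermitian, and each row has $n^2$ nonzero entries.
If $\circ$ denotes the Schur (entrywise) product, then $M_r\circ M_s=M_{r+s}$. For a unit $a$ we put
$$G_a=I+\frac{\eta(a)}{\sqrt n}\,M_a ,$$
and we denote the column space of $G_a$ by $V_a$. We regard elements of $\C^X$ as functions on $X$, and multiply them pointwise.
Let $P_i$ be the diagonal projection of $\C^X$ onto $\C^{B_i}$.

\begin{lemma}
\label{conjugate}
The matrix $G_a$ is positive semidefinite of rank $n$, and $G_aP_iG_a=G_a$ for all $i$.
In particular, $f=G_aP_if$ for all $f\in V_a$. Moreover, $\overline{V_a}=V_{-a}$.
\end{lemma}

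{\em Proof}.
The matrix $G_1$ is the Gram matrix of $X$, and $G_1P_iG_1=G_1$ is Parseval's identity for $B_i$.
Applying $\sigma_a$ gives $G_aP_iG_a=G_a$, and summing over $i$ gives $G_a^2=(n+1)G_a$.
Since $G_a$ is Hermitian with trace $n(n+1)$, it is positive semidefinite of rank $n$.
Finally, $\overline{G_a}=G_{-a}$ because $\eta(-1)=1$. $\Box$

\medskip

We call $r\in\Z_h$ {\em balanced} if there are units $a$, $b$, $a'$, $b'$ with
$$r=a+b=a'+b',\qquad \eta(ab)=1,\qquad \eta(a'b')=-1 .$$

\begin{lemma}
\label{balanced}
Let $r\in\Z_h$ be even. Then $r$ is balanced in each of the following cases:

1. $r\not\equiv0\pmod p$ for some prime $p\ge5$ dividing $n$;

2. $n$ is even and $r\equiv2\pmod4$.
\end{lemma}

{\em Proof}.
By the Chinese remainder theorem we may choose $a$ independently modulo each prime power exactly dividing $h$.
Since $r$ is even, modulo each of them there is a choice for which $a$ and $r-a$ are units.
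By (\ref{eta}) it is enough to find one prime at which the corresponding factor of $\eta(a(r-a))$ takes both signs.

In the first case, the sum $\sum_{a\in\Fp}\chi_p(a(r-a))=-\chi_p(-1)$ has $p-2\ge3$ nonzero terms, so both signs occur.
In the second case, the choices $a\equiv1$ and $a\equiv3\pmod 8$ give values of $a(r-a)$ which differ by $4$ modulo $8$.
Their ratio is $5$ modulo $8$, and $\eta_2(5)=-1$. $\Box$

\begin{theorem}
\label{involution}
Let $r$ be balanced. Then $M_r^2=n^2I$. If $r=a+b$ with units $a$ and $b$, then
$$M_r(fg)=\eta(ab)\,n\,fg\qquad\mbox{for all } f\in V_a,\ g\in V_b .$$
\end{theorem}

{\em Proof}.
For any units $a$, $b$ with $a+b=r$ we have
\begin{equation}
\label{schur}
G_a\circ G_b=I+\frac{\eta(ab)}{n}\,M_r .
\end{equation}
Write $G_a=AA^*$ and $G_b=BB^*$. Then $G_a\circ G_b=DD^*$, where the columns of $D$ are all the products of a column of $A$
and a column of $B$. Hence the matrix (\ref{schur}) is positive semidefinite, and its column space contains $fg$.

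As $r$ is balanced, both $I+M_r/n$ and $I-M_r/n$ are positive semidefinite. So the eigenvalues of $M_r$ lie in $[-n,n]$.
But $\Tr\, M_r^2=n^2|X|$, so all of them are $\pm n$. The column space of (\ref{schur}) is therefore the
eigenspace of $M_r$ for the eigenvalue $\eta(ab)n$. $\Box$

\medskip

{\bf Remark 1}.
The identity $M_2^2=n^2I$ holds for every complete set of MUBs. It expresses the known fact that $X$ is a
complex projective $2$-design \cite{Klap}. Theorem \ref{involution} extends it to exponents $r$ which retain only the $p$-part of the
phases $b_{uv}$, for a single prime $p$.

\medskip

We now restrict everything to $Y$. For a matrix $A$ indexed by $X\times X$, let $A[Y]$ be its principal submatrix on $Y$.
Let $\one$ be the constant function $1$ on $Y$, extended by zero to $X$ when necessary. We define
$$C_r=\frac1n\,M_r[Y],\qquad R_a=\{f|_Y \mid f\in V_a,\ f(o)=0\}\subseteq\C^Y .$$

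\begin{lemma}
\label{spaces}
Let $a$ and $a'$ be units.

1. The space $R_a$ has dimension $n-1$ and is orthogonal to $\one$.
The orthogonal projection of $\C^Y$ onto $R_a\oplus\langle\one\rangle$ is $\frac1nG_a[Y]$.

2. If $r$ is balanced, then $C_r$ has operator norm at most $1$, and $C_r\one=0$.
If in addition $r-a$ is a unit, then $C_r$ acts on $R_a$ as the scalar $\eta(a(r-a))$.

3. If $a-a'$ is balanced, then $R_a$ is orthogonal to $R_{a'}$.
\end{lemma}

{\em Proof}.
Let $e_o\in\C^X$ be the indicator function of $o$. Since $b_{ov}=1$ for $v\in Y$, we have $M_re_o=\one$ for all $r$.
So the column of $G_a$ indexed by $o$ is
$$g_a=e_o+\frac{\eta(a)}{\sqrt n}\,\one .$$

1. The equation $f=G_aP_1f$ shows that restriction to $Y$ is injective on $V_a$, and that the columns of $G_a$ indexed by $B_1$ span $V_a$.
Hence $R_a$ has dimension $n-1$, and $G_a[Y]$ has column space $V_a|_Y=R_a\oplus\langle\one\rangle$.
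Summing $G_aP_iG_a=G_a$ over $i\ge1$ gives $G_a[Y]^2=nG_a[Y]$.
If $f\in V_a$ and $f(o)=0$, then evaluating $f=G_aP_if$ at $o$ gives $\sum_{v\in B_i}f(v)=0$ for $i\ge1$. Thus $R_a\perp\one$.

2. The matrix $C_r$ is a principal submatrix of the unitary matrix $M_r/n$.
Also $M_r\one=M_r^2e_o=n^2e_o$, which vanishes on $Y$.
Let $b=r-a$ be a unit, and let $f\in V_a$ with $f(o)=0$. The function $fg_b$ vanishes on $B_0$, and on $Y$ it is a nonzero
constant multiple of $f$. Now apply Theorem \ref{involution} to $fg_b$.

3. Let $f\in V_a$ and $f'\in V_{a'}$ vanish at $o$. Then $\overline{f'}\in V_{-a'}$, so
$M_{a-a'}(f\overline{f'})=\pm n\,f\overline{f'}$ by Theorem \ref{involution}.
Evaluation at $o$ gives $\sum_{v\in Y}f(v)\overline{f'(v)}=0$. $\Box$


\section{MUBs in squarefree dimensions}

The spaces $R_a$ fill most of $\C^Y$. We show that, for most squarefree $n$ prime to $3$, the part which is left over is too small.

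\begin{theorem}
\label{main}
Let $n$ be squarefree and not divisible by $3$, and let $p$ be an odd prime dividing $n$.
If $\C^n$ has a cyclotomic complete set of MUBs, then
\begin{equation}
\label{bound}
(p+1)\,\varphi(2n/p)\le n+1 .
\end{equation}
\end{theorem}

{\em Proof}.
Put $k=\varphi(2n/p)$ and $\chi=\chi_p$. Write $h=p^eh'$ with $p\nmid h'$, and write elements of $\Z_h$ as pairs
$(t,c)\in\Z_{p^e}\times\Z_{h'}$. Let $T=\{1,2,\dots,p-1\}\subseteq\Z_{p^e}$. Since $2n/p$ divides $h'$, we can choose a set $U$
of $k$ units of $\Z_{h'}$ representing all units modulo $2n/p$.

The difference of two distinct elements of $T\times U$ is even. Either it is nonzero modulo some odd prime dividing $n$,
and this prime is at least $5$, or $n$ is even and the difference is congruent to $2$ modulo $4$.
So it is balanced, by Lemma \ref{balanced}. By Lemma \ref{spaces}, the spaces $R_a$, $a\in T\times U$, are orthogonal to each other and to $\one$.

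For $s\in T$ let $\Pi_s$ be the orthogonal projection onto $\bigoplus_{c\in U}R_{(s,c)}$. It has rank $k(n-1)$.
Let $\Pi$ be the orthogonal projection onto the orthogonal complement of $\one$ and of the images of all the $\Pi_s$. As $|Y|=n^2$,
\begin{equation}
\label{rank}
{\rm rank}\,\Pi=(n-1)\bigl(n+1-(p-1)k\bigr).
\end{equation}

For $t\in T$ the residue $(t,0)$ is balanced. We put $A_t=C_{(t,0)}$. This is a Hermitian matrix of norm at most $1$, and $A_t\one=0$.
We need three further facts.

First, let $t\ne t'$. Then $r=(t-t',0)$ is balanced, so
\begin{equation}
\label{fact1}
\Tr(A_tA_{t'})=\frac1{n^2}\sum_{v,w}b_{vw}^{\,r}=\frac1n\,\one^*C_r\one=0 .
\end{equation}
Here and below $v$ and $w$ run over pairs of vectors of $Y$ in different bases.

Second, let $s\ne t$, $a=(s,c)$ and $r=(t,0)$. Then $r-a$ is a unit, and $a(r-a)=-(s(s-t),c^2)$.
By (\ref{eta}) and $\eta(-1)=1$ we get $\eta(a(r-a))=\chi(s(s-t))$. Lemma \ref{spaces} gives
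\begin{equation}
\label{fact2}
A_t\Pi_s=\Pi_sA_t=\chi(s(s-t))\,\Pi_s\qquad(s\ne t).
\end{equation}

Third, we use part 1 of Lemma \ref{spaces}, together with $A_t\one=0$ and $\Tr A_t=0$. This gives
$$\Tr(\Pi_tA_t)=\frac1n\sum_{c\in U}\Tr\bigl(G_{(t,c)}[Y]\,A_t\bigr)
=n^{-5/2}\sum_{c\in U}\eta((t,c))\sum_{v,w}b_{vw}^{(0,c)} .$$
Since $\eta((t,c))=\chi(t)\,\eta((1,c))$, there is a number $\theta$, independent of $t$, such that
\begin{equation}
\label{fact3}
\Tr(\Pi_tA_t)=\chi(t)\,\theta .
\end{equation}

Now we split the trace (\ref{fact1}) according to our decomposition of $\C^Y$. The line $\langle\one\rangle$ contributes nothing.
By (\ref{fact2}), the projections $\Pi_s$ with $s\ne t,t'$ contribute
$$k(n-1)\sum_{s\in T}\chi\bigl((s-t)(s-t')\bigr)=-k(n-1)\bigl(1+\chi(tt')\bigr),$$
because the sum over all $s\in\Fp$ equals $-1$. By (\ref{fact2}) and (\ref{fact3}), the projection $\Pi_t$ contributes
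$$\Tr(A_{t'}\Pi_tA_t)=\chi(t(t-t'))\,\chi(t)\,\theta=\chi(t-t')\,\theta ,$$
and in the same way $\Pi_{t'}$ contributes $\chi(t'-t)\,\theta$. Therefore
$$\Tr(\Pi A_tA_{t'})=k(n-1)\bigl(1+\chi(tt')\bigr)-\bigl(\chi(t-t')+\chi(t'-t)\bigr)\theta .$$

Let $\nu$ be a nonsquare modulo $p$. Apply this formula to the pairs $(t,t')$ congruent to $(1,4)$ and to $(\nu,4\nu)$ modulo $p$.
In both pairs $t\ne t'$, since $p\ne3$, and $\chi(tt')=1$. The coefficients of $\theta$ for the two pairs are opposite,
so the two traces add up to $4k(n-1)$. Each of them has absolute value at most ${\rm rank}\,\Pi$, because $A_tA_{t'}$ has norm at most $1$.
By (\ref{rank}) we conclude that $2k\le n+1-(p-1)k$, which is (\ref{bound}). $\Box$

\begin{corollary}
\label{two-primes}
Let $5\le p<q$ be primes. There is no cyclotomic complete set of MUBs in dimension $2p$ or $2pq$.
There is none in dimension $pq$ if $q>p+2$.
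\end{corollary}

{\em Proof}.
For $n=2p$, $2pq$ and $pq$, the left side of (\ref{bound}) equals $n+2$, $n+2(q-p-1)$ and $n+(q-p-1)$, respectively. $\Box$

\medskip

Below $100$ this excludes every composite squarefree dimension prime to $3$ except $35$, namely
$$10,\ 14,\ 22,\ 26,\ 34,\ 38,\ 46,\ 55,\ 58,\ 62,\ 65,\ 70,\ 74,\ 77,\ 82,\ 85,\ 86,\ 91,\ 94,\ 95 .$$

\begin{corollary}
\label{density}
The set of dimensions in which there is no cyclotomic complete set of MUBs has lower density at least $9/(4\pi^2)>0.22$.
\end{corollary}

{\em Proof}.
For a prime $p\ge5$ let $N_p$ be the set of squarefree integers whose least odd prime divisor is $p$, and let $\delta_p$ be its density.
Then $\sum_{p\ge5}\delta_p=9/(2\pi^2)$, the density of the squarefree integers prime to $3$.
For $n\in N_p$ put $s(n)=\sum 1/\ell$, summed over the primes $\ell>p$ dividing $n$. We have
$$(p+1)\,\varphi(2n/p)=n\Bigl(1+\frac1p\Bigr)\prod_{\ell\mid n,\ \ell>p}\Bigl(1-\frac1\ell\Bigr)
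\ge n\Bigl(1+\frac1p\Bigr)\bigl(1-s(n)\bigr).$$
The multiples of a prime $\ell>p$ have relative density $1/(\ell+1)$ in $N_p$, and at most $x/\ell$ of them lie below $x$.
Hence the mean value of $s(n)$ on $N_p$ is
$$\mu_p=\sum_{\ell>p}\frac1{\ell(\ell+1)}<\frac12\sum_{j\ge p+1}\frac1{j(j+1)}=\frac1{2(p+1)} .$$
For the inequality we compare the term for the odd prime $\ell$ with the terms $j=\ell-1$ and $j=\ell$.
By Markov's inequality, the integers $n\in N_p$ with $s(n)\le2\mu_p$ have lower density at least $\delta_p/2$.
Since $(1+1/p)(1-2\mu_p)>1$, all but finitely many of them violate (\ref{bound}). It remains to sum over $p$. $\Box$

\medskip

{\bf Remark 2}.
Theorem \ref{main} says nothing about dimensions which are not squarefree or are divisible by $3$.
It also leaves open products of several primes of nearly the same size, and products of twin primes, for which (\ref{bound}) is an equality.


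\section{MUBs in prime dimensions}

In this section $n=p\ge5$ is a prime, $\chi=\chi_p$ and $\zeta=\zeta_p$. We keep the notation of Section \ref{galois}, and
write $h=p^eh'$ with $p\nmid h'$. By the evaluation of the quadratic Gauss sum, there is a fourth root of unity $\omega$ with
$$\sqrt p=\omega\sum_{j\in\Fp}\chi(j)\,\zeta^j .$$
We first show that the phases $\beta(u,v,w)$ are distributed exactly as in the classical set.

\begin{lemma}
\label{distribution}
Let $B$, $B'$, $B''$ be three different bases of ${\mathcal B}$. There is a sign $\varepsilon=\pm1$ with the following property.
For all $u\in B$ and $v\in B'$, the numbers $\beta(u,v,w)$, $w\in B''$, have the form $\varepsilon\omega\zeta^j$, and each
$j\in\Fp$ occurs exactly $1+\varepsilon\chi(j)$ times.
\end{lemma}

{\em Proof}.
Fix $u$ and $v$. Let $Z$ be the union of the $p-1$ bases other than $B$ and $B'$. For $w\in Z$ write
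$\beta(u,v,w)=x_wy_w$, where $x_w^{p^e}=1$ and $y_w^{h'}=1$.

The residue $r$ with $r\equiv1\pmod{p^e}$ and $r\equiv0\pmod{h'}$ is balanced. By Theorem \ref{involution} the
$(v,u)$ entry of $M_r^2$ is zero. Multiplying it by $b_{uv}^{\,r}$, we get $\sum_{w\in Z}x_w=0$.
In a vanishing sum of $p^e$th roots of unity, the multiplicities are constant on cosets of $\langle\zeta\rangle$.
So the number $N$ of vectors $w\in Z$ with $x_w=\zeta^j$ does not depend on $j$, and $N\le |Z|/p=p-1$.

Now consider one basis $B''\subseteq Z$. Let $m_j$ be the number of $w\in B''$ with $x_w=\zeta^j$, and let $\alpha_j$ be the sum of the
corresponding $y_w$. Parseval's identity for $B''$ gives
$$\sum_{w\in B''}x_wy_w=\sqrt p=\sum_j\omega\chi(j)\,\zeta^j .$$
Put $K=\Q(\zeta_{h'})$, and note that $\omega\in K$. Representatives of the cosets of $\langle\zeta\rangle$ in the group of $p^e$th roots of unity
are linearly independent over $K(\zeta)$. Hence $\sum_j\alpha_j\zeta^j=\sum_j\omega\chi(j)\zeta^j$.
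The only linear relation over $K$ between the $\zeta^j$ is $\sum_j\zeta^j=0$. Thus $\alpha_j=\alpha_0+\omega\chi(j)$, and
\begin{equation}
\label{triangle}
\sum_{j\ne0}m_j\ \ge\ \sum_{j\ne0}|\alpha_j|\ =\ \frac{p-1}2\bigl(|\alpha_0+\omega|+|\alpha_0-\omega|\bigr)\ \ge\ p-1 .
\end{equation}
Summing over the $p-1$ choices of $B''$ gives $(p-1)N\ge(p-1)^2$. So $N=p-1$. It follows that every $x_w$ is a power of $\zeta$,
and that equality holds throughout (\ref{triangle}) for every $B''$.

In particular $m_0=1$, so $|\alpha_0|=1$. Equality in the last step of (\ref{triangle}) puts $\alpha_0$ on the segment from $-\omega$ to $\omega$.
Hence $\alpha_0=\varepsilon\omega$ with $\varepsilon=\pm1$, and $\alpha_j=\varepsilon\omega(1+\varepsilon\chi(j))$.
Since $m_j=|\alpha_j|$ for all $j$, we get $m_j=1+\varepsilon\chi(j)$ and $y_w=\varepsilon\omega$ for all $w\in B''$.

We have shown that the factor of order prime to $p$ in $\beta(u,v,w)$ does not change when $w$ varies in its basis.
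As $\beta$ is invariant under cyclic permutations of its arguments, the same holds for $u$ and $v$.
So $\varepsilon$ depends only on the ordered triple of bases. $\Box$

\begin{lemma}
\label{functions}
Every $v\in Y$ has the form
$$v=\frac1{\sqrt p}\sum_{s\in B_0}\zeta^{f_v(s)}s,\qquad f_v:B_0\to\Fp,\qquad f_v(o)=0 .$$

1. If $v\ne w$ are in the same basis, then $f_v-f_w$ is a bijection.

2. If $v\in B_i$ and $w\in B_{i'}$ with $i\ne i'$, then there is $k(v,w)\in\Fp$ such that $f_v-f_w$ takes each value $j$ exactly
$1+\varepsilon_{ii'}\chi(j-k(v,w))$ times. The sign $\varepsilon_{ii'}$ depends only on $i$ and $i'$.
\end{lemma}

{\em Proof}.
Let $v,w\in Y$ be in different bases. For $s\in B_0$ we have $\beta(v,w,s)=b_{vw}b_{sv}/b_{sw}$, and $\beta(v,w,o)=b_{vw}$.
By Lemma \ref{distribution}, $b_{vw}=\varepsilon\omega\zeta^{-k}$ for some $k=k(v,w)$, and $b_{sv}/b_{sw}$ is a power of $\zeta$.
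Since $b_{sv_0}=1$, we see that $b_{sv}$ is a power of $\zeta$, first for $v\in Y\setminus B_1$ and then for $v\in B_1$.
We define $f_v$ by $b_{sv}=\zeta^{f_v(s)}$. Then $\beta(v,w,s)=\varepsilon\omega\zeta^{f_v(s)-f_w(s)-k}$, and part 2 follows from Lemma \ref{distribution}.
Part 1 holds because $p$ powers of $\zeta$ add up to zero only if they are all different. $\Box$

\medskip

We use two classical results. The theorem of Carlitz \cite{Carl}, in the case of a prime field, says that a permutation $\pi$ of $\Fp$ with
$\chi(\pi(x)-\pi(y))=\chi(x-y)$ for all $x$, $y$ has the form $\pi(x)=ax+b$.
The theorem of Segre \cite{Seg} says that $p+1$ points of the projective plane over $\Fp$, no three collinear, form a conic.

\begin{lemma}
\label{lines}
The bases in $Y$ can be labelled by the elements of $\Fp$ so that the following holds.
Let $F_i$ be the set of the functions $f_v$ with $v$ in the basis labelled $i$. If $f\in F_i$, $f'\in F_{i'}$ and $i\ne i'$, then
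$$(1-x)f+xf'\in F_{(1-x)i+xi'}\qquad\mbox{for all } x\in\Fp .$$
\end{lemma}

{\em Proof}.
Fix $s\in B_0$. To each $v\in Y$ we attach a word of length $p$. Its entries are the $p-1$ elements $f_v(s')-f_v(s)$, $s'\ne s$,
followed by the index of the basis containing $v$. By Lemma \ref{functions}, the words of two different vectors agree in at most one position.
There are $p^2$ words and $p$ symbols in each position. So any two positions carry each pair of symbols exactly once.

Call $v$ and $w$ {\em $s$-parallel} if $v=w$ or their words agree nowhere. We recall the classical argument completing a net of
deficiency one (see \cite{Bru}). Fix $v$, a position, and a symbol different from that of $v$ in this position.
Consider the $p$ words having this symbol there. In each of the other $p-1$ positions exactly one of them agrees with the word of $v$,
and these $p-1$ words are distinct. So exactly one of the $p$ words belongs to a vector $s$-parallel to $v$.
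It follows that $v$ is $s$-parallel to exactly $p-1$ other vectors, and that the words of these agree nowhere with each other.
Thus $s$-parallelism is an equivalence relation, and each class shows every symbol exactly once in every position.

Let $v\in B_i$ and $w\in B_{i'}$, $i\ne i'$. They are $s$-parallel if and only if $f_v-f_w$ takes the value $f_v(s)-f_w(s)$ only once.
By Lemma \ref{functions} this means that $f_v(s)-f_w(s)=k(v,w)$. In particular, $v$ and $w$ are $s$-parallel for some $s$.
For this $s$ and any $s'\ne s$, the value $j=f_v(s')-f_w(s')$ is attained and differs from $k(v,w)$, so $\chi(j-k(v,w))=\varepsilon_{ii'}$.

Now take any $s$, any $s$-parallel class $\{v_1,\dots,v_p\}$ with $v_i\in B_i$, and any $s'\ne s$. We have shown that
$$\pi(i)=f_{v_i}(s')-f_{v_i}(s)$$
is a bijection onto $\Fp$ satisfying $\chi(\pi(i)-\pi(i'))=\varepsilon_{ii'}$. We use one such bijection to label the bases.
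Then $\varepsilon_{ii'}=\chi(i-i')$, and by the theorem of Carlitz all the maps $\pi$ are affine.
So $f_{v_i}(s')-f_{v_i}(s)$ is an affine function of the label $i$ for every $s'\in B_0$. Subtracting the case $s'=o$, we find that
$f_{v_i}(s')$ is affine in $i$. Since any two vectors from different bases of $Y$ lie in a common class, the lemma follows. $\Box$

\begin{theorem}
\label{prime}
Let $p\ge5$ be a prime. Every cyclotomic complete set of MUBs in $\C^p$ is equivalent to the classical set
$$B_\infty=\{e_x\mid x\in\Fp\},\qquad
B_m=\Bigl\{\frac1{\sqrt p}\sum_{x\in\Fp}\zeta^{mx^2+cx}e_x \Bigm| c\in\Fp\Bigr\},\quad m\in\Fp .$$
\end{theorem}

{\em Proof}.
Applying a unitary transformation which is diagonal in $B_0$, we may subtract a fixed element of $F_0$ from all the functions $f_v$.
This does not affect the conclusions of Lemmas \ref{functions} and \ref{lines}. So we assume that $0\in F_0$.
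Then Lemma \ref{lines} gives $iF_1\subseteq F_i$. Each $F_i$ has $p$ elements, so $F_i=iF_1$ for $i\ne0$.

Let $f\in F_0$ and $g\in F_1$. By Lemma \ref{lines}, $2g-f\in F_2=2F_1$, that is, $g-f/2\in F_1$.
Hence $F_1$ is invariant under translation by the $\Fp$-span of $F_0$. As $|F_0|=|F_1|=p$, the set $F_0$ is a one-dimensional
space $\langle\lambda\rangle$, and $F_1=g+F_0$. By part 1 of Lemma \ref{functions}, $\lambda:B_0\to\Fp$ is a bijection.
We use it to identify $B_0$ with $\Fp$. Then
$$F_i=\{x\mapsto ig(x)+cx\mid c\in\Fp\}\qquad(i\in\Fp).$$

By part 2 of Lemma \ref{functions}, each function $g(x)+cx$ takes every value at most twice.
So no three of the $p+1$ points $(0:0:1)$ and $(1:x:g(x))$, $x\in\Fp$, are collinear. By Segre's theorem they form a conic.
This conic is tangent to the line at infinity at $(0:0:1)$, so $g$ is a polynomial of degree $2$. The theorem follows. $\Box$

\medskip

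For $p=2$ and $p=3$ the complete set is unique without any hypothesis \cite{Bri}.
Combining this with Theorem \ref{prime} and Proposition \ref{examples}, we obtain

\begin{corollary}
Let $p$ be a prime. Suppose that a complete set of MUBs in $\C^p$ contains the standard basis, and that all coordinates of its
other vectors are roots of unity of $p$-power order divided by $\sqrt p$. Then it is equivalent to the set of Ivanovi\'c {\rm \cite{Iva}}.
\end{corollary}

{\bf Remark 3}.
By the correspondence of \cite{Boy}, Theorems \ref{main} and \ref{prime} are also statements about orthogonal decompositions of
$sl_n(\C)$ closed under the adjoint operation. If $E_u$ is the orthogonal projection onto $\langle u\rangle$, then
$\beta(u,v,w)=n^{3/2}\,\Tr(E_uE_vE_w)$. So any such decomposition of $sl_{10}(\C)$, and any nonclassical one of $sl_p(\C)$, must have
three primitive idempotents, belonging to three different summands, for which this number is not a root of unity.


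\end{document}
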